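\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}^1}

\begin{document}
\begin{abstract}
We prove that the Kronrod--Patterson construction of nested quadrature
rules can be continued forever, with positive weights, for both the
Gaussian and the Legendre weight, provided we may choose how many nodes
to add at each step. The rules come from reweighting the top levels of
the Jacobi matrix. For the Gaussian
weight every finite set of nodes can be extended, and a sign-reversing
involution shows that for $n$ rationally independent nodes the proportion
of step sizes that work is exactly $2^{-\lfloor n/2\rfloor}$.
\end{abstract}

\title{Infinite sequences of Kronrod--Patterson extensions}
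\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A \emph{Kronrod--Patterson extension} adds $p$ nodes to a quadrature rule
with $n$ nodes, placing them so that the new rule is exact through degree
$n+2p-1$. Kronrod \cite{Kr} extended the Gauss--Legendre rules in this
way with $p=n+1$, and Patterson \cite{Pa} iterated the step; see \cite{No}
for a survey. The new nodes need not be real, and the new weights need
not be positive. Can the construction go on forever? It can for the
weights $\sqrt{1-x^2}/s(x)$ with $s$ a positive polynomial, by explicit
formulas of Peherstorfer \cite{Pe2}. For the Legendre and Gaussian
weights, which are the ones most used in practice, only finite sequences
seem to be known. Mehrotra and Papp \cite{MP} record the Legendre
question as open for $p=n+1$, with rules computed up to $511$ nodes. For
the Gaussian weight that step size already fails for nearly all Gauss
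rules \cite{KM}, so one tries successive values of $p$. This is how Genz
and Keister \cite{GK} obtained rules with $1,3,9,19,35$ nodes, and
Bourquin \cite{Bo} carried out a larger search. We know of no earlier
proof that such a search ends. Other constructions of nested rules
\cite{KKN,BS} do not guarantee the degree $n+2p-1$.

We show that, for both weights, there are infinite sequences of positive
extensions when $p$ is free. In Section~\ref{s:model} we describe the
extensions by their recurrence coefficients, which can be read as weights
in a model like the one that Drake \cite{Dr} gave for the associated
Hermite polynomials. Section~\ref{s:gauss} treats the Gaussian weight and
finds how often a step succeeds, and Section~\ref{s:legendre} treats the
Legendre weight. Our steps are large, and the Legendre question with
$p=n+1$ at every step remains open.

We use Viennot's description of moments \cite{Vi} and standard facts on
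orthogonal polynomials \cite{Sz}. We write $\C_\pm$ for the open upper and
lower half-planes. Rational functions take values in
$\RP=\R\cup\{\infty\}$ at real points, and we identify $\RP$ with
$\R/\pi\Z$ by the tangent.

\section{Definition and a matching model}\label{s:model}

Let $\mu$ be a symmetric probability measure with infinite support and
finite moments. Its monic orthogonal polynomials satisfy
$P_{k+1}=xP_k-\lambda_kP_{k-1}$. Let $X=\{x_1,\dots,x_n\}\subset\R$ be
nonempty and let $F=\prod_j(x-x_j)$. For $p\ge1$, a \emph{positive
$p$-extension} of $X$ is a rule with positive weights and $N=n+p$ distinct
real nodes, among them those of $X$, that is exact for $\mu$ through
degree $n+2p-1$. Its new nodes are the zeros of a monic polynomial $E$ of
degree $p$ with
\begin{equation}\label{e:patterson}
  \int F(x)E(x)\,x^j\,d\mu(x)=0,\qquad 0\le j<p.
\end{equation}

Drake builds a partial matching from right to left. When $k+1$ vertices
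remain, the last one is fixed or is joined to one of the other $k$. His
idea is to single out one of those $k$ choices, the nearest vertex, and
give it weight $-c$ instead of $-1$. A general recurrence has a similar
model, in which the special weight depends on
the level: it is $-c_k$, and a fixed point has weight $x-b_k$. The
generating functions then satisfy
\[
  \tilde P_{k+1}=(x-b_k)\tilde P_k-\tilde\lambda_k\tilde P_{k-1},
  \qquad \tilde\lambda_k=k-1+c_k .
\]
With $b_k=0$, the choice $c_k=c$ gives the associated Hermite polynomials
and $c_k=\lambda_k-k+1$ gives the $P_k$.

If $\tilde\lambda_1,\dots,\tilde\lambda_{N-1}>0$, the zeros of
$\tilde P_N$ carry a positive rule of mass one, the spectral measure of
the Jacobi matrix. Every positive $N$-point rule of mass one arises in
this way. Its $d$th moment is a sum over the partial matchings of
$\{1,\dots,d\}$ that, read from left to right, never have $N$ edges open.
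A fixed point under $k$ open edges has weight $b_k$. An edge that closes
when $k$ edges are open has weight $c_k$ if no edge nests it, and weight
$1$ otherwise. A matching on $d$ points involves only the first $d$
entries of the list
\begin{equation}\label{e:list}
  b_0,\ \tilde\lambda_1,\ b_1,\ \dots,\ \tilde\lambda_{N-1},\ b_{N-1},
\end{equation}
and it involves the $d$th only if it opens all its edges first. So the
$d$th moment is a positive multiple of the $d$th entry plus a polynomial
in the earlier ones. The rule is therefore exact through degree
$n+2p-1=2N-1-n$ if and only if \emph{all but the last $n$ entries of
\eqref{e:list} are those of $\mu$}. We use the last $n$ weights to put
nodes at the points of $X$.

Set $m=\lfloor n/2\rfloor$ and $M=N-m$. Let $V$ be the $n$-dimensional
affine space of pairs $(A,B)$ of real polynomials with $A$ monic of degree
$m$ and $\deg B<n-m$. A \emph{tail} is a function
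\[
  T(x)=\frac{B(x)}{A(x)}=b+\sum_{i=1}^m\frac{w_i}{x-y_i},
\]
with distinct real $y_i$, positive $w_i$, and $b=0$ if $n$ is even. The
tails form an open subset of $V$.

\begin{theorem}\label{t:criterion}
The set $X$ has a positive $p$-extension if and only if some tail $T$
satisfies
\begin{equation}\label{e:match}
  T(x_j)=P_M(x_j)/P_{M-1}(x_j),\qquad 1\le j\le n.
\end{equation}
Whenever a coprime pair $(A,B)\in V$ satisfies \eqref{e:match}, the system
\eqref{e:patterson} has a unique solution, and $FE=AP_M-BP_{M-1}$.
\end{theorem}

In other language, this description of positive rules goes back to
Peherstorfer \cite{Pe1}; see also Laurie \cite{La}. We need one lemma.

\begin{lemma}\label{l:unique}
If the linear conditions $B(x_j)/A(x_j)=v_j$, cleared of denominators,
have a coprime solution in $V$, then they form a nonsingular system. Hence
evaluation on $X$ is an injective open map from the coprime pairs to
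$(\RP)^n$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be the coprime solution and let $(A',B')$, with $\deg A'<m$,
solve the homogeneous system. Then $A'B-AB'$ has degree less than $n$ and
vanishes on $X$, so it is zero. Thus $A$ divides $A'$, and $A'=B'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
The last $n$ entries of \eqref{e:list} are those of levels $M,\dots,N-1$,
together with $b_{M-1}$ when $n$ is odd. Let $A$ and $A_1$ be the
associated polynomials built from the levels $M,\dots,N-1$ and
$M+1,\dots,N-1$, with $A=1$ and $A_1=0$ if $m=0$. Splitting the recurrence
at level $M$ gives
\[
  \tilde P_N=AP_M-(b_{M-1}A+\tilde\lambda_MA_1)P_{M-1}.
\]
Here $A_1/A$ is the Cauchy transform of an arbitrary positive $m$-point
rule of mass one. So $b_{M-1}+\tilde\lambda_MA_1/A$ is an arbitrary tail,
and $\tilde P_N$ vanishes on $X$ exactly when \eqref{e:match} holds.

The map $(A,B)\mapsto AP_M-BP_{M-1}$ sends $V$ to the monic polynomials of
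degree $N$ orthogonal to all degrees below $p$. It is injective, because
$P_M$ and $P_{M-1}$ are coprime and $m<M$, and so it is bijective by
dimension. Lemma~\ref{l:unique} gives the second statement.
\end{proof}

Suppose that $X$ is symmetric, contains $0$ and has $r$ positive points,
and that $p$ is even. Then it is enough to find an \emph{odd} tail that
satisfies \eqref{e:match} at the positive points, since $AP_M-BP_{M-1}$ is
then odd. Odd tails depend on $r$ parameters, and the proof of
Lemma~\ref{l:unique} shows that evaluating them at the positive points is
an open map.

For example, take the Gaussian weight and $X=\{0,\pm\sqrt3\}$. The odd
tails are $w/x$ with $w>0$. For $p=4$ condition \eqref{e:match} asks for
$w=-2$, so there is no positive extension. For $p=6$ it asks for $w=5/4$,
which gives the $9$-point rule of Genz and Keister.

\section{The Gaussian weight}\label{s:gauss}

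In this section $\mu$ is the standard normal distribution and $P_k=H_k$ is
the monic Hermite polynomial.

\begin{theorem}\label{t:gauss}
For every nonempty finite $X\subset\R$, the integers $p$ for which $X$ has
a positive $p$-extension have positive lower density. In particular, every
Gauss--Hermite rule and every Genz--Keister rule begins an infinite
sequence of positive extensions.
\end{theorem}

Put $h_M=H_M/\sqrt{M!}$ and $G_M=h_M/h_{M-1}$. A positive multiple of a
tail is a tail, so we may use $G_M$ on the right of \eqref{e:match}. By
\cite[Theorems 8.22.6 and 8.22.7]{Sz}, uniformly on compact subsets of
$\C$,
\[
  h_M(x)=\Bigl(\frac2{\pi M}\Bigr)^{1/4}e^{x^2/4}
  \Bigl(\cos\bigl(\sqrt M\,x-\tfrac{M\pi}2\bigr)
  +o\bigl(e^{\sqrt M|\operatorname{Im}x|}\bigr)\Bigr).
\]
It follows that $G_M\to i$ locally uniformly in $\C_+$, and that
\begin{equation}\label{e:phase}
  G_M(x_j)=\tan\bigl(\sqrt M\,x_j+\tfrac{(M-1)\pi}2+o(1)\bigr).
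\end{equation}

\subsection{Proof of existence}

The function $\tan(\sqrt M x)$ increases between its poles and a tail
decreases, so the two seem hard to match. On a finite set, however, the
phases in \eqref{e:phase} recur, and a huge positive frequency can imitate
a small negative one. The following lemma handles that frequency.

\begin{lemma}\label{l:lambert}
For all small $\varepsilon>0$ there is a tail with
$T(x_j)=\tan(m\pi/2-\varepsilon x_j)$ for every $j$.
\end{lemma}

\begin{proof}
Consider the convergents of Lambert's continued fraction,
\[
  t_m(u)=1/\bigl(u-1/(3u-\dots-1/((2m-1)u))\bigr),\qquad t_0=0,
\]
which satisfy $t_m(1/x)=\tan x+O(x^{2m+1})$. For $m\ge1$ the function
$t_m$ has degree $m$ and maps $\C_-$ into $\C_+$. Its value at $0$ is $0$
for even $m$ and $\infty$ for odd $m$. Let $R(x)$ be $-t_m(1/x)$ for even
$m$ and $1/t_m(1/x)$ for odd $m$. Then $R$ has degree $m$, vanishes at
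infinity and, if $m\ge1$, maps $\C_+$ into $\C_-$. So $R=B_0/A_0$ is a
tail. With $f=\sin(m\pi/2-x)$ and $g=\cos(m\pi/2-x)$ we have
$A_0f-B_0g=O(x^n)$, because $n\le2m+1$.

We ask that $Af-Bg$ vanish at $\varepsilon x_1,\dots,\varepsilon x_n$.
Written with divided differences, this linear system on $V$ tends as
$\varepsilon\to0$ to the system $Af-Bg=O(x^n)$. The limit is nonsingular
by the argument of Lemma~\ref{l:unique}, with one zero of order $n$ in
place of $n$ distinct zeros. So for small $\varepsilon$ there is a
solution $(A,B)$ close to $(A_0,B_0)$, and it is a tail. Take
$T(x)=B(\varepsilon x)/A(\varepsilon x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
Let $\T$ be the closure of the line $\{t(x_1,\dots,x_n):t\in\R\}$ in
$(\R/\pi\Z)^n$. For $\alpha\ne0$ the sequence $\alpha\sqrt M$ is
equidistributed modulo $\pi$ as $M$ runs through either parity class. By
Weyl's criterion, $\sqrt M(x_1,\dots,x_n)$ is equidistributed in $\T$
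along either class.

Take $M\equiv m+1\pmod 2$. By \eqref{e:phase}, the empirical distribution
of the vectors $(G_M(x_j))_j$ converges to the Haar measure of the coset
$\frac{m\pi}2(1,\dots,1)+\T$. The value vectors of tails form an open set
by Lemma~\ref{l:unique}, and this set meets the coset by
Lemma~\ref{l:lambert}. It therefore has positive Haar measure there, and
Theorem~\ref{t:criterion} finishes the proof.
\end{proof}

\subsection{How often a step succeeds}

For generic nodes the density can be found exactly. It does not depend on
where the nodes are, and allowing negative weights does not increase it.

\begin{theorem}\label{t:density}
Let $x_1,\dots,x_n$ be linearly independent over $\Q$. The integers $p$
for which $X$ has a positive $p$-extension have density $2^{-m}$. For
$0\le k\le m$, those for which \eqref{e:patterson} has a unique solution
with exactly $2k$ nonreal zeros have density $2^{-m}\binom mk$.
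\end{theorem}

\begin{proof}
Now $\T$ is the whole torus, so the vectors $(G_M(x_j))_j$ are uniformly
distributed. To $(A,B)\in V$ attach
\[
  C=A+iB=(1+ib)\prod_{l=1}^m(x-\zeta_l),
\]
where $b=0$ for even $n$. If $A$ and $B$ are coprime, then $C$ has no real
zeros. Let $V_k$ be the set of coprime pairs with $k$ of the $\zeta_l$ in
$\C_+$. For $m\ge1$, the function $T=B/A$ maps $\C_+$ into $\C_-$ exactly
when $|A+iB|>|A-iB|$ on $\C_+$, and this holds exactly when all the
$\zeta_l$ lie in $\C_-$. So $V_0$ is the set of tails.

Let $U_k$ be the image of $V_k$ under evaluation. The $U_k$ are open and
disjoint by Lemma~\ref{l:unique}. Their union has full measure: the
determinant of the linear system and the resultant of its solution are
rational functions of $v_1,\dots,v_n$ that do not vanish on $U_0$.

The angle of $T(x_j)$ is
$\vartheta_j=\arctan b+\sum_l\arg(x_j-\zeta_l)$. Writing
$\zeta_l=\xi_l+i\eta_l$, we find
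\[
  \frac{\partial\vartheta_j}{\partial\xi_l}
   =\frac{-\eta_l}{|x_j-\zeta_l|^2},\qquad
  \frac{\partial\vartheta_j}{\partial\eta_l}
   =\frac{\xi_l-x_j}{|x_j-\zeta_l|^2}.
\]
Consider the involution that replaces one zero $\zeta_l$ by its conjugate.
It negates one column of the Jacobian matrix and leaves the others alone,
so it reverses the sign of the determinant and preserves its size. The
$2^m$ ways to assign the zeros to half-planes thus contribute equally, and
$U_k$ has measure $2^{-m}\binom mk$. The boundary of $U_k$ is null, so
this is also the density of the $p$ with $(G_M(x_j))_j\in U_k$.

It remains to count nonreal zeros. Let $M$ be large and let $(G_M(x_j))_j$
lie in a fixed compact subset of $U_k$, so that the matching pair $(A,B)$
stays in a compact subset of $V_k$. Since $G_M\to i$, the function
$AG_M-B$ is close to $iC$ on compact subsets of $\C_+$. By Hurwitz's
theorem, $Ah_M-Bh_{M-1}$ has at least $k$ zeros in $\C_+$, and hence at
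least $2k$ nonreal zeros. Along the real line the angle of $G_M$ increases
by $M\pi$ and that of $T$ by $(2k-m)\pi$, and the two functions differ at
infinity. So they agree at no fewer than $M+m-2k=N-2k$ real points. There
are therefore exactly $2k$ nonreal zeros.
\end{proof}

\section{The Legendre weight}\label{s:legendre}

Now let $d\mu=dx/2$ on $[-1,1]$. We also want the new nodes to lie in
$(-1,1)$. Recurrence of the phases no longer suffices, and we have to
prove that the nodes we construct obey few rational relations.

Call $X$ \emph{rich} if it has the following properties.
\begin{enumerate}
\item[(a)] $X=\{0,\pm x_1,\dots,\pm x_r\}$, where $r\ge1$ and
  $x_j=\cos\theta_j$ with $0<\theta_j<\pi/2$, and $F$ has rational
  coefficients.
\item[(b)] $\int xF\,d\mu=0$ and $\int(F/x)\,d\mu\ne0$.
\item[(c)] The $\theta_j$ span a $\Q$-subspace of $\R/\pi\Q$ of dimension
  at least $3r/4$.
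\end{enumerate}
The $3$-point Gauss rule, which extends the midpoint rule, has a rich set
of nodes. Indeed $F=x^3-\frac35x$ satisfies (b), and $\theta_1/\pi$ is
irrational because $2\cos2\theta_1=2/5$ is not an algebraic integer.

\begin{theorem}\label{t:legendre}
A rich set has, for infinitely many $p$, a positive $p$-extension whose
nodes again form a rich set. In particular, there is an infinite sequence
of positive extensions for the Legendre weight that starts with the
midpoint rule and has all its nodes in $(-1,1)$.
\end{theorem}

Call an odd tail \emph{interior} if its poles lie in $(-1,1)$ and
$T(1)<1/2$. On $[1,\infty)$ such a tail decreases, while $P_M/P_{M-1}$
increases from the value $M/(2M-1)>1/2$. So an interior tail that
satisfies \eqref{e:match} gives a rule with all nodes in $(-1,1)$.
Laplace's formula \cite[Theorem 8.21.2]{Sz} gives
\begin{equation}\label{e:laplace}
  \frac{P_M(x_j)}{P_{M-1}(x_j)}
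   =\frac{\cos\theta_j-\sin\theta_j\tan\omega_j}2,\qquad
  \omega_j=\bigl(M-\tfrac12\bigr)\theta_j-\frac\pi4+o(1).
\end{equation}
Let $U\subset(\R/\pi\Z)^r$ be the open set of $\omega$ for which the
fractions on the right are the values of an interior tail at
$x_1,\dots,x_r$. Let $\Gamma$ be the closure of the integer multiples of
$\theta=(\theta_1,\dots,\theta_r)$ in this torus, and let $\T$ now be the
identity component of $\Gamma$. By Kronecker's theorem, $\dim\T$ is the
dimension in (c).

The proof of Theorem~\ref{t:legendre} uses three lemmas, in all of which
$X$ is rich.

\begin{lemma}\label{l:coset}
The set $U$ meets every coset of $\T$.
\end{lemma}

\begin{proof}
Let $d=r-\dim\T\le r/4$. Choose a set $S$ of $d$ indices whose coordinate
directions are complementary to the tangent space of $\T$. Let $T_0$ be an
odd sum of $r-4d$ terms $w_i/(x-y_i)$, with distinct $y_i\in(-1,1)$ other
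than $x_1,\dots,x_r$, and with $w_i>0$ so small that $T_0(1)<1/2$. Use the
values in \eqref{e:laplace} as coordinates on the torus, and let $Z$ be
the slice on which the $i$th value is $T_0(x_i)$ for all $i\notin S$. The
given coset meets $Z$ transversally, say at a point with values $v_j$ for
$j\in S$.

We adjust the values at those nodes by placing weak poles near them. For
$j\in S$ choose real $t_j\ne0$ and $s_j^0\ne t_j$ with
$v_j=T_0(x_j)+1/t_j+1/s_j^0$, taking $s_j^0=0$ if $v_j=\infty$. Put
\[
  T_{w,s}(x)=T_0(x)+w\sum_{j\in S}\ \sum_{y\in\{x_j-ws_j,\;x_j-wt_j\}}
  \Bigl(\frac1{x-y}+\frac1{x+y}\Bigr).
\]
The vector of values of $T_{w,s}$ extends smoothly to $w=0$. There it
equals $T_0(x_i)$ for $i\notin S$ and $T_0(x_j)+1/t_j+1/s_j$ for $j\in S$,
so $s$ is a local coordinate on $Z$. By transversality and the implicit
function theorem, for each small $w>0$ there is an $s$ near $s^0$ for
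which the vector lies in the coset. This $T_{w,s}$ has $r$ distinct poles
and is an interior tail.
\end{proof}

The next lemma is in the spirit of Holt's irreducibility results for
Legendre polynomials \cite{Ho}.

\begin{lemma}\label{l:eisenstein}
Let $\ell$ be a sufficiently large prime and $p=\ell+1$. If $E$ is a monic
even rational solution of \eqref{e:patterson}, then $E$ is an Eisenstein
polynomial at $\ell$.
\end{lemma}

\begin{proof}
Write $F=xF_1$ and $I=\int_0^1F_1\,dx$. By (b), $I\ne0$ and
$\int_0^1x^2F_1\,dx=0$. Take $\ell>n+2$ such that $F$ is $\ell$-integral
and $F_1(0)$ and $I$ are $\ell$-adic units. Rescale $E$ to be
$\ell$-integral and nonzero modulo $\ell$, and write $FE=\sum e_kx^k$,
where $k$ is odd. The system \eqref{e:patterson} says that
\begin{equation}\label{e:system}
  \sum_k\frac{e_k}{k+j+1}=0,\qquad j=1,3,\dots,\ell.
\end{equation}
The denominators are odd and less than $3\ell$, so the only one divisible
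by $\ell$ is $\ell$ itself. The equations with $j\le\ell-2$ therefore give
$e_k\equiv0\pmod\ell$ for all $k\le\ell-2$. As $F_1(0)$ is a unit, we get
$E\equiv x^{\ell-1}(\alpha+\beta x^2)$ for some $\alpha$ and $\beta$.

Modulo $\ell$, the equation with $j=\ell$ now reads
$\int_0^1F_1(\alpha+\beta x^2)\,dx\equiv0$, that is, $\alpha I\equiv0$. So
$E\equiv\beta x^p$, and $\beta$ is a unit. Finally, the equation with
$j=\ell-2$ gives
\[
  \frac{e_1}\ell=-\sum_{k>1}\frac{e_k}{k+\ell-1}\equiv-\beta I\not\equiv0 .
\]
Since $e_1=F_1(0)E(0)$, the constant term of $E$ has valuation one.
\end{proof}

\begin{lemma}\label{l:rank}
Let $\ell>3$ be prime. Let $E\in\Q[x]$ be Eisenstein at $\ell$, of degree
$p=\ell+1$, with all zeros in $(-1,1)$. Then the arccosines of its zeros
span a subspace of $\R/\pi\Q$ of dimension at least $\varphi(p)$, where
$\varphi$ is Euler's function.
\end{lemma}

\begin{proof}
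Embed the algebraic numbers in $\overline{\Q}_\ell$, and let $K$ be the
maximal unramified extension of $\Q_\ell$. If $\xi$ is a zero of $E$, then
$K(\xi)/K$ is totally and tamely ramified of degree $p$, with uniformizer
$\xi$. It is therefore cyclic \cite[Chapter IV]{Se}, and a generator
$\sigma$ satisfies $\sigma\xi\equiv\zeta\xi\pmod{\xi^2}$ with $\zeta$ a
primitive $p$th root of unity in the residue field. Put
\[
  u=\sqrt{1-\xi^2}+i\xi\equiv1+i\xi\pmod{\xi^2},
\]
using the square root congruent to $1$. As complex numbers, the conjugates
$\sigma^ku$ are $\pm e^{\pm i\arcsin\xi'}$, where $\xi'$ runs through the
zeros of $E$. So the dimension we want is the rank of the multiplicative
group $W$ that they generate.

Let $\Phi_p$ be the cyclotomic polynomial and $\Psi=(t^p-1)/\Phi_p$. If
the rank were less than $\varphi(p)$, the minimal polynomial of $\sigma$
on $W\otimes\Q$ would divide $\Psi$, and $u^{\Psi(\sigma)}$ would be a
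root of unity. Being congruent to $1$, it would have $\ell$-power order.
But $K(\xi)$ contains no primitive $\ell$th root of unity, because
$\ell-1$ does not divide $p$. So $u^{\Psi(\sigma)}=1$. On the other hand,
$u^{\Psi(\sigma)}\equiv1+i\Psi(\zeta)\xi\pmod{\xi^2}$, and
$\Psi(\zeta)\ne0$ because $t^p-1$ has simple zeros modulo $\ell$. This is
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:legendre}]
We take $p=\ell+1$ with $\ell$ prime, so that $M=\ell+r+2$. The phases in
\eqref{e:laplace} are then $\omega=\ell\theta+\omega^0+o(1)$, with
$\omega^0$ fixed. Let $\delta$ be the Haar measure of $U$ in the coset
$\theta+\omega^0+\T$. It is positive by Lemma~\ref{l:coset}. Fix
$Y>60/\delta$, and let $Q$ be the product of the index $[\Gamma:\T]$ and
all primes up to $Y$.

For $\ell\equiv1\pmod Q$ we have $\ell\theta\in\theta+\T$. Vinogradov's
theorem \cite[Chapter 21]{IK} says that $\ell\alpha$ is equidistributed
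modulo $1$ over the primes for each irrational $\alpha$. Applied to the
numbers $\alpha+a/Q$, it gives the same for the primes $\ell\equiv1\pmod
Q$. By Weyl's criterion, $\ell\theta$ is equidistributed in $\theta+\T$.
Hence a set of these primes of lower density at least $\delta$ yields
positive $p$-extensions with nodes in $(-1,1)$.

Next we arrange for $\varphi(p)$ to be large. Let $\Sigma(\ell)=\sum1/q$,
summed over the odd primes $q$ dividing $\ell+1$. Since
$\ell+1\equiv2\pmod Q$, each such $q$ is prime to $Q$ and exceeds $Y$.
Consider the primes $\ell\le z$ in our class, whose number is asymptotic
to $z/(\varphi(Q)\log z)$. For large $z$ and $q\le\sqrt z$, the
Brun--Titchmarsh inequality \cite[Chapter 6]{IK} shows that at most
$5z/(\varphi(Q)(q-1)\log z)$ of them have $q\mid\ell+1$. The primes
$q>\sqrt z$ contribute $O(\sqrt z)$ to the sum of the $\Sigma(\ell)$. So
the average of $\Sigma(\ell)$ is eventually at most $6/Y$, and the primes
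with $\Sigma(\ell)>1/10$ have upper density at most $60/Y<\delta$.

Thus infinitely many $\ell$ yield a positive extension with nodes in
$(-1,1)$ and also satisfy
$\varphi(p)\ge\frac p2(1-\Sigma(\ell))\ge0.45\,p$. We check that the new
set of nodes is rich when $\ell$ is large. The polynomial $E$ is even, and
it is rational because it is the unique solution of \eqref{e:patterson}.
This gives (a). The first half of (b) is \eqref{e:patterson} with $j=1$.
The second half holds because $\int(FE/x)\,d\mu$ is $(FE)'(0)$ times the
weight of the node $0$. Finally, there are $r+p/2$ positive nodes. By
Lemmas~\ref{l:eisenstein} and~\ref{l:rank}, their angles span a space of
dimension at least $0.45\,p$, which is at least $\frac34(r+p/2)$ once
$p\ge10r$. This gives (c).
\end{proof}

\section{Unanswered questions and future directions}

The main remaining question is Patterson's original one: can the Legendre
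sequence $1,3,7,15,\dots$ be continued with $p=n+1$ forever? Our proofs
fix the old nodes and let $p$ grow, so they say nothing about it. They
also give no bound on the least $p$ that works.
Theorem~\ref{t:density} suggests that for typical nodes and the Gaussian
weight it is exponential in $n$. That theorem does not cover symmetric
sets, whose points are rationally dependent.

By Theorem~\ref{t:legendre}, any of Patterson's computed rules can be
continued with larger steps once its nodes are shown to satisfy (c). We
have not checked this beyond three nodes.

For the Laguerre weight and the other Jacobi weights,
Theorem~\ref{t:criterion} holds with the obvious changes and the phases
are known. What is missing is an analogue of Lemma~\ref{l:eisenstein}, or
some other way to limit the relations among the new nodes.

\end{document}
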